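\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newenvironment{proofof}[1][]
{\vskip 2mm\noindent{\bf Proof#1. }}{\hfill$\Box$\vskip 2mm}
\newenvironment{theor}[1][]
{\vskip 2mm\noindent{\bf Theorem#1. }\itshape}{\vskip 2mm}
\newtheorem{lemma}{Lemma}
\newcommand{\db}{\bar\partial}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the rational convexity\\ of immersed Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
Gayet showed that a compact submanifold of $\Cc^n$, immersed with transverse double points and Lagrangian for a K\"ahler form, is rationally convex. We give a short proof that leaves the K\"ahler form unchanged and uses neither $\db$-flat extensions nor weighted $L^2$ estimates.

\medskip
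\centerline{\textbf{R\'esum\'e}}
Nous donnons une preuve courte du th\'eor\`eme de Gayet sur les immersions lagrangiennes, sans perturbation de la forme de K\"ahler, sans extension $\db$-plate et sans estim\'ees $L^2$ \`a poids.

\medskip
\textsc{Keywords}: rational convexity, Lagrangian immersion, peak functions, Hartogs series.

\textsc{AMS classification}: 32E20, 53D12.

\section{Introduction}

A compact set $X\subset\Cc^n$ is \textit{rationally convex} when each point outside $X$ is a zero of some polynomial that has no zero on $X$. By the Oka--Weil theorem, rational functions are then uniformly dense among the functions holomorphic near $X$. The property fails, for instance, if a compact piece of complex curve leaves $X$ while its boundary lies in $X$ and is null-homologous there.

Let $\omega$ be a smooth K\"ahler form on $\Cc^n$ and $j:M\to\Cc^n$ an immersion. We call $S=j(M)$ \textit{isotropic} if $j^*\omega=0$, and \textit{Lagrangian} if moreover $\dim M=n$. When $S$ is embedded and isotropic, Stokes' formula excludes the curves just described. Duval and Sibony [Du,Si] showed that much more is true.

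\begin{theor}[ (Duval, Sibony)]
Every smooth compact embedded isotropic submanifold of $(\Cc^n,\omega)$ is rationally convex.
\end{theor}

Many manifolds have Lagrangian immersions in the standard $\Cc^n$ but no Lagrangian embedding. By Gromov [Gr], the spheres of dimension $n\ge2$ are examples. Gayet [Ga] extended the theorem to generic immersions, and our purpose is to give a simpler proof of his result. Call a multiple point of $S$ \textit{transverse} if the tangent spaces of any two branches through it meet only in $0$. In dimension $n$ this is the usual notion.

\begin{theor}
Let $M$ be a compact manifold without boundary and $j:M\to\Cc^n$ an immersion of class $C^2$. Suppose that $S=j(M)$ is isotropic for a K\"ahler form and has finitely many multiple points, all transverse. Then $S$ is rationally convex.
\end{theor}

\textit{Remark.} The theorem of [Ga] is the case of a smooth Lagrangian immersion with double points, and the extension to several branches is noted there. The extra generality costs nothing in our proof. The embedded case is reproved along the way, not assumed.

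\subsection{Summary of the earlier proofs}

Write $\omega=dd^c\phi$, where $d^c=i(\db-\partial)$. The strategy of [Ga] is to find, for large $k$, an almost holomorphic function of size $e^{k\phi}$ on $S$, and to correct it by solving a $\db$-equation. To get past the double points, $\omega$ is first made to vanish near them, and strict positivity is then partly restored.

The simplest proof we know of is the later one outlined by Duval and Gayet [Du,Ga, \S\S1--2]. It has five steps.
\begin{enumerate}
\item Perturb and rescale $\omega$ so that, along $S$, the form $d^c\phi$ has a primitive $\theta$ defined modulo $2\pi$.
\item Extend $e^{\phi+i\theta}$ from each branch to a function $h$ that is $\db$-flat to high order, as in [H\"o,We], and show that $\phi-\log|h|$ grows like the squared distance to the branch.
\item Use $h^k$ along $S$ and $h_1^k+h_2^k$ near a double point, where transversality gives a lower bound.
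\item Correct this function by H\"ormander's weighted $L^2$ estimate, and convert the $L^2$ bound into a pointwise one.
\item Build and correct a peak function at a given point $x\notin S$, in order to make the zero set pass through $x$.
\end{enumerate}

\subsection{Summary of the present proof}

We use only the explicit peak functions of step 5, which are exponentials of quadratic polynomials multiplied by a cut-off. We add up finitely many of them, centred on $S$. Isotropy makes neighbouring peaks on a branch nearly in phase, so they do not cancel. Near a multiple point, one peak with a large coefficient outweighs the others. This sum replaces steps 2 and 3. The phases need only agree approximately, so step 1 reduces to choosing $k$ by the pigeonhole principle.

Because the cut-off has a fixed radius, the $\db$ of the sum is \textit{exponentially} small, whereas a $\db$-flat extension only guarantees negative powers of $k$. We can therefore gather all the errors into one power series and solve a single $\db$-equation, with no estimate. Cauchy's inequalities then replace steps 4 and 5.

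The only substantial result we quote is the following classical form of Oka's theorem [H\"o, Corollary 4.2.6].

\begin{theor}[ (Oka)]
Let $\Omega\subset\Cc^N$ be open and pseudoconvex, that is, admitting a continuous plurisubharmonic exhaustion function. Then every smooth $\db$-closed $(0,1)$-form on $\Omega$ equals $\db V$ for some smooth function $V$ on $\Omega$.
\end{theor}

\noindent\textbf{Sources of the ideas.} Summing Donaldson's peak sections [Do] with aligned phases over a net is the method of Auroux, Gayet and Mohsen [Au,Ga,Mo] for the symplectic counterpart of the embedded case. Letting the peaks on an intersection dominate the others is an argument of Auroux, given in the symplectic setting by Pascaleff and Tonkonog [Pa,To, Theorem 3.3 of the arXiv version]. Reading off growth estimates from a Hartogs series is a classical device, used for example by Bremermann [Br]. Lemma 1 below plays the role of the first lemma of [Ga], with different hypotheses and a different proof. Our contribution is to combine these ideas so that steps 1, 2 and 4 are no longer needed.

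\section{Proof of the theorem}

\subsection{A criterion for rational convexity}

Fix a smooth potential $\phi$ of $\omega$ on $\Cc^n$. It is strictly plurisubharmonic. Constants implied by $O(\cdot)$ depend neither on $k$ nor on the variable points.

\begin{lemma}
Let $K\supset S$ be compact, $x\notin K$ and $c>0$. Suppose that for infinitely many positive integers $k$ there is a smooth function $u_k$ on $\Cc^n$, supported in $K$, such that
\begin{itemize}
\item $\db u_k$ and each of its partial derivatives are $O(e^{k(\phi-c)})$;
\item $|u_k|\ge c\,e^{k\phi}$ on $S$.
\end{itemize}
Then some polynomial vanishes at $x$ and nowhere on $S$.
\end{lemma}

\begin{proofof}
For small $\epsilon>0$, the plurisubharmonic function $\psi=\phi-c/2+\epsilon\log|z-x|$ satisfies $\phi-c\le\psi<\phi$ on $K$. The open set
$$\Omega=\{(z,t)\in\Cc^n\times\Cc:\ |t|e^{\psi(z)}<1\}$$
is pseudoconvex, with exhaustion $(1-|t|e^{\psi})^{-1}+|z|^2+|t|^2$. By the first hypothesis, the series $\sum_k t^k\,\db u_k(z)$ converges with all its derivatives on compact subsets of $\Omega$. Its terms $\db(t^ku_k)$ are $\db$-closed, so by Oka's theorem its sum is $\db V$ for some smooth $V$.

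This sum has no $d\bar t$ component, so $V$ is holomorphic in $t$. Write $V=\sum v_k(z)t^k$. The coefficients $v_k=\frac1{k!}\partial_t^kV(\cdot,0)$ are smooth on $\Cc^n$, and $\db v_k=\db u_k$ for the given values of $k$. Hence
$$f_k=u_k-\bigl(v_k-v_k(x)\bigr)$$
is entire, and it vanishes at $x$.

Now $\Omega$ contains the line $\{x\}\times\Cc$. For some $\lambda>1$ it also contains the compact set $\{z\in S,\ |t|\le\lambda e^{-\phi(z)}\}$. Cauchy's inequalities for $t\mapsto V(z,t)-V(x,t)$ give
$$v_k(z)-v_k(x)=O(\lambda^{-k}e^{k\phi(z)}),\qquad z\in S.$$
By the second hypothesis, $f_k$ has no zero on $S$ when $k$ is large. The same is then true of its Taylor polynomials at $x$ of high degree.
\end{proofof}

It remains to construct the functions $u_k$. Transversality is used in 2.2, isotropy in 2.3, and the positivity of $\omega$ in 2.4.

\subsection{Separation of the branches}

Choose finitely many closed coordinate balls $U_\alpha\subset M$ whose interiors cover $M$, so small that $j$ is a bi-Lipschitz embedding on each of them. We call the sets $D_\alpha=j(U_\alpha)$ \textit{sheets}. Let $F$ be a non-empty finite subset of $S$ containing the multiple points.

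\begin{lemma}
There is $\delta>0$ such that two points $z,w\in S$ lie in a common sheet in each of the following cases:
\begin{itemize}
\item $w\in F$ and $|z-w|\le\delta$;
\item $|z-w|\le\delta\dist(z,F)$.
\end{itemize}
\end{lemma}

\begin{proofof}
For the first case, take $\delta$ smaller than the distance from each point of $F$ to each sheet not containing it.

If no $\delta$ works in the second case, there are points $z_\nu=j(y_\nu)$ and $w_\nu=j(y'_\nu)$ with no common sheet and with $0<|z_\nu-w_\nu|\le\dist(z_\nu,F)/\nu$. We may assume that $y_\nu\to y$ and $y'_\nu\to y'$. Then $j(y)=j(y')$. Also $y\ne y'$, since otherwise $y_\nu$ and $y'_\nu$ would eventually lie in the same $U_\alpha$. So $j(y)\in F$. By transversality, the map $(\eta,\eta')\mapsto j(\eta)-j(\eta')$ has injective differential at $(y,y')$. Thus, in a chart, $|y_\nu-y|=O(|z_\nu-w_\nu|)$, and
$$\dist(z_\nu,F)\le|j(y_\nu)-j(y)|=O(|z_\nu-w_\nu|),$$
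a contradiction.
\end{proofof}

\subsection{Construction of a phase along $S$}

The form $2\partial\phi=d\phi+i\,d^c\phi$ has differential $i\omega$, so its pull-back to $M$ is closed. Near each $U_\alpha$ it therefore has a primitive $g_\alpha$ with real part $\phi\circ j$. We regard $g_\alpha$ as a function on $D_\alpha$.

The difference of two primitives is imaginary, and locally constant near the compact set $U_\alpha\cap U_\beta$. Since $D_\alpha\cap D_\beta\subset j(U_\alpha\cap U_\beta)\cup F$, the function $g_\alpha-g_\beta$ takes finitely many values on $D_\alpha\cap D_\beta$.

For $z\in S$, put $g(z)=g_\alpha(z)$, where $D_\alpha$ is the first sheet containing $z$. The function $g$ need not be continuous. However, $\Re g=\phi$, and the differences $g-g_\alpha$ take only finitely many values $i\tau_1,\dots,i\tau_q$, with $\tau_l$ real. By Dirichlet's pigeonhole argument, there is a sequence of integers $k\to+\infty$ along which every $e^{ik\tau_l}$ tends to $1$. \textit{From now on $k$ runs through this sequence}, so that
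\begin{equation}\label{dir}
e^{k(g-g_\alpha)}\longrightarrow1\quad\text{uniformly on each }D_\alpha.
\end{equation}

For $w\in S$ and $\xi=z-w$, set
$$L_w(z)=2\sum_l\phi_{z_l}(w)\,\xi_l+\sum_{l,m}\phi_{z_lz_m}(w)\,\xi_l\xi_m,
\qquad
H_w(z)=\sum_{l,m}\phi_{z_l\bar z_m}(w)\,\xi_l\bar\xi_m .$$
The polynomial $L_w$ is holomorphic, and the Levi form $H_w$ is real. Taylor's formula reads
\begin{equation}\label{taylor}
\phi(z)-\phi(w)=\Re L_w(z)+H_w(z)+O(|z-w|^3),\qquad |z-w|\le1.
\end{equation}
Along a sheet, the imaginary part of $L_w$ is controlled as well.

\begin{lemma}
For $z,w\in D_\alpha$,
$$g_\alpha(z)-g_\alpha(w)=L_w(z)+H_w(z)+O(|z-w|^3).$$
\end{lemma}

\begin{proofof}
Let $\gamma:[0,1]\to D_\alpha$ be the path from $w$ to $z$ that is the image under $j$ of a segment of $U_\alpha$. The left side equals $\int_\gamma2\partial\phi$. Since $j$ is $C^2$ and bi-Lipschitz on $U_\alpha$, we have $\gamma'=O(|\xi|)$ and $\gamma''=O(|\xi|^2)$. Hence $\gamma(s)-(w+s\xi)=O(|\xi|^2)$, and the linear homotopy between $\gamma$ and the chord $[w,z]$ sweeps out an area $O(|\xi|^3)$. By Stokes' formula, replacing $\gamma$ by the chord changes the integral by $O(|\xi|^3)$. On the chord, expanding $\phi_{z_l}$ to first order gives
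$$\int_0^1 2\sum_l\phi_{z_l}(w+s\xi)\,\xi_l\,ds=L_w(z)+H_w(z)+O(|\xi|^3),$$
as required.
\end{proofof}

\subsection{Summation of the peaks}

Fix $x\notin S$. By (\ref{taylor}) and the positivity of the Levi form, there are constants $a,b>0$ and $0<\rho<\dist(x,S)$ such that
\begin{equation}\label{quad}
a|z-w|^2\le\phi(z)-\phi(w)-\Re L_w(z)\le b|z-w|^2
\end{equation}
for $w\in S$ and $|z-w|\le\rho$. Let $\chi:\Cc^n\to[0,1]$ be smooth, supported in $\{|\xi|\le\rho\}$ and equal to $1$ on $\{|\xi|\le\rho/2\}$. The \textit{peak} at $w\in S$ is
$$h_w(z)=\chi(z-w)\,e^{k(g(w)+L_w(z))}.$$

Divide $\Cc^n$ into a grid of cubes of diameter $k^{-1/2}$, and pick one point of $S$ in each cube that meets $S$. The resulting set $W$ has $O(k^n)$ points. We define
$$u_k=\sum_{w\in W}h_w+A\sum_{w\in F}h_w,\qquad A=e^{2bk^{1/5}}.$$
The coefficients add up to $O(A)$. The function $u_k$ is smooth and supported in the compact set $K=\{\dist(\cdot,S)\le\rho\}$, which does not contain $x$. We check the two hypotheses of Lemma 1 for large $k$.

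\medskip
\noindent\textit{The bound on $\db u_k$.} The form $\db h_w$ is supported where $\rho/2\le|z-w|\le\rho$. By (\ref{quad}), its derivatives of order $m\ge0$ are $O(k^me^{k(\phi-a\rho^2/4)})$. Since $Ak^m=e^{o(k)}$, the first hypothesis holds for every $c<a\rho^2/4$.

\medskip
\noindent\textit{The lower bound on $S$.} Let $z\in S$ and put $E_w=h_w(z)e^{-kg(z)}$, so that
\begin{equation}\label{sum}
u_k(z)e^{-kg(z)}=\sum_{w\in W}E_w+A\sum_{w\in F}E_w .
\end{equation}
By (\ref{quad}) we always have
\begin{equation}\label{upper}
|E_w|\le e^{-ak|z-w|^2}.
\end{equation}
The terms of (\ref{sum}) with $|z-w|>k^{-3/8}$ therefore total $O(Ae^{-ak^{1/4}})=o(1)$, and we discard them.

If $w$ is one of the remaining points and lies in a sheet $D_\alpha$ containing $z$, Lemma 3 gives
$$E_w=e^{k(g-g_\alpha)(w)}\;e^{-k(g-g_\alpha)(z)}\;e^{-kH_w(z)+O(k^{-1/8})}.$$
Since $H_w$ is real, (\ref{dir}) shows that the argument of $E_w$ tends uniformly to $0$. For large $k$, such a term thus satisfies, by (\ref{quad}),
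\begin{equation}\label{lower}
\Re E_w\ge\tfrac12|E_w|\ge\tfrac12e^{-bk|z-w|^2}.
\end{equation}
By the first case of Lemma 2, this applies to every remaining $w\in F$. There are now two possibilities.

\begin{itemize}
\item \textit{Suppose $\dist(z,F)\ge k^{-2/5}$.} By the second case of Lemma 2, the points of $W$ that share no sheet with $z$ are farther than $\delta k^{-2/5}$ from it. By (\ref{upper}), they contribute $O(k^ne^{-a\delta^2k^{1/5}})=o(1)$. All the other remaining terms satisfy (\ref{lower}). One of them comes from a point of $W$ within $k^{-1/2}$ of $z$, and its real part is at least $\frac12e^{-b}$.

\item \textit{Suppose $\dist(z,F)<k^{-2/5}$.} By (\ref{lower}), the point of $F$ nearest to $z$ contributes a real part of at least $\frac12Ae^{-bk^{1/5}}=\frac12e^{bk^{1/5}}$. The whole sum over $W$ is only $O(k^n)$, by (\ref{upper}).
\end{itemize}

In both cases the real part of (\ref{sum}) exceeds $\frac14e^{-b}$ once $k$ is large, independently of $z$. Since $\Re g=\phi$, we obtain $|u_k|\ge\frac14e^{-b}e^{k\phi}$ on $S$.

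Lemma 1 now provides a polynomial that vanishes at $x$ and nowhere on $S$. As $x\notin S$ was arbitrary, $S$ is rationally convex. \hfill$\Box$

\end{document}
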